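\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\Hbar}{\overline{\mathbf{H}}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Synt}{\mathrm{Synt}}
\newcommand{\Rees}{\mathrm{Rees}}
\newcommand{\LocRees}{\mathrm{LocRees}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Prefix codes of bounded synchronization delay and varieties of groups:
a proof by Lazard elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

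\begin{document}
\maketitle

\begin{abstract}
Let $\bfH$ be a variety of finite groups. Diekert and Walter proved that a
language of finite or infinite words is recognized by a finite monoid with all
subgroups in $\bfH$ if and only if it can be built from letters by union,
concatenation, and group-controlled stars and $\omega$-powers over prefix codes
of bounded synchronization delay. We give a simpler proof. To construct the
expressions, we list the elements of the monoid according to the left ideals they
generate and run through the list once, performing one Lazard elimination per
step. Neither the monoid nor the alphabet ever changes. For the converse, two
short replacement arguments on words take the place of Sch\"utzenberger products,
Birget--Rhodes expansions and an automaton construction. For a monoid $M$ and an
alphabet $A$, the resulting expressions have star height at most $|M|$, and size
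$O(|A|+|M|^4)$ if subexpressions are shared.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sch\"utzenberger described the languages of aperiodic monoids in two ways. The
well-known description permits complementation and forbids the star
\cite{Sch65}. The other one forbids complementation and permits the star over
prefix codes of bounded synchronization delay \cite{Sch75}. He also considered a
star controlled by a finite group $G$: every code word is labeled by an element
of $G$, and only those products of code words are kept whose labels multiply
to~$1$. If $G$ ranges over a variety $\bfH$, this gives a language class
$\SD_\bfH$. He showed that $\SD_\bfH$ is contained in the class $\Hbar$ of
languages recognized by monoids with all subgroups in $\bfH$, and he obtained the
converse for Abelian groups \cite{Sch74}. Diekert and Kufleitner extended the
aperiodic case to infinite words \cite{DK15}. Finally, Diekert and Walter
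\cite{DW16} proved $\SD_\bfH=\Hbar$ for every $\bfH$, on finite and infinite
words, together with a third description by local Rees products. We reprove their
theorem in full.

The main difficulty is the inclusion $\Hbar\sse\SD_\bfH$. The shortest proofs we
know are nested inductions, even for aperiodic monoids and finite words. Those in
\cite{DK15,DK16,DW16} use induction on the sizes of the monoid and of the
alphabet. They pass to a local divisor over a new alphabet, and a further
induction on expressions translates the result back. Place and Zeitoun
\cite{PZ19} prove a different generalization of the aperiodic case, for finite
words. They keep the alphabet fixed and use induction on three parameters. Both
methods descend from work of Wilke \cite{Wil99}.

Our proof is a single loop. Start with the code $K=A$. In each round, take the set
$B$ of those code words whose value lies in the next block of a fixed partition of
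the monoid $M$, and replace $K$ by $B^*(K\sm B)$. The new observation is that the
blocks can be chosen and ordered such that a value, once removed, never returns,
and such that each block acts by permutations on a suitable subset of $M$
(Lemma~\ref{lem:blocks}). By the first property the code is empty after $r\le|M|$
rounds, which yields a factorization
\[
A^*=B_r^*\cdots B_2^*B_1^*.
\]
By the second property, one controlled star suffices to evaluate the words of
$B_i^*$ and of $B_i^\omega$ in $M$.

For the inclusion $\SD_\bfH\sse\Hbar$, the proof in \cite{DW16} uses a separate
construction for each of the three operations concatenation, star and
$\omega$-power. We need none of them. We represent an element of a syntactic group
by a word in which some factor is repeated, and exchange one copy of that factor.
This treats finite and infinite words together.

Several ingredients are borrowed. The step from $K$ to $B^*(K\sm B)$ is Lazard's
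elimination, a standard source of factorizations of free monoids
\cite{Vie78,BPR10}; Scholtz iterated it to construct comma-free codes
\cite{Scho69}. Its effect on the delay is used in \cite{DK15,DK16}. From
\cite{PZ19} we take the idea of working with codes over a fixed alphabet. Our two
kinds of blocks correspond to the left simple and the cyclic case in the proof of
the Krohn--Rhodes theorem \cite{KR65}. Covering equivalence classes by expressions,
interleaving two infinite words, and a form of Equation~\eqref{eq:loops} all occur
in \cite{DW16}. Lemma~\ref{lem:cuts} adapts the familiar pumping proof that
star-free languages are aperiodic. The case distinction and the conjugation in
Lemma~\ref{lem:star} follow Sch\"utzenberger's argument as presented in the
appendix of \cite{DW16}. The part on local Rees products was already short, and we
claim nothing new for it: Section~\ref{sec:rees} gives the arguments of
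\cite{AK16,DW16} so that the proof is complete.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite{DW16}. Let $A$ be a finite alphabet, let $1$ be the
empty word, and let $A^\infty=A^*\cup A^\omega$. For $K\sse A^*$, the set
$K^\omega$ consists of the infinite products of nonempty words of $K$, and
$K^\infty=K^*\cup K^\omega$. A language $L\sse A^\infty$ is \emph{regular} if
$L\cap A^*$ is regular and $L\cap A^\omega$ is $\omega$-regular.

A monoid $N$ \emph{divides} $M$, written $N\preceq M$, if it is a homomorphic image
of a subsemigroup of $M$. A \emph{variety} is a class of finite monoids closed under
division and finite direct products. We fix a variety $\bfH$ of finite groups and
write $\Hbar$ for the class of finite monoids whose subgroups all lie in $\bfH$. It
is classical that a group dividing a finite monoid $M$ is a quotient of a subgroup
of $M$, and that $\Hbar$ is a variety \cite{Eil76}.

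\medskip\noindent\textbf{Recognition.}
Let $\phi:A^*\to M$ be a homomorphism to a finite monoid. For finite words,
$u\sim_\phi v$ means $\phi(u)=\phi(v)$. For infinite words, it means that
$u=u_1u_2\cdots$ and $v=v_1v_2\cdots$ with $u_i,v_i\in A^+$ and
$\phi(u_i)=\phi(v_i)$ for all $i$. A finite and an infinite word are never related.
The transitive closure of $\sim_\phi$ is $\approx_\phi$. If $x\sim_\phi x'$ are
finite and $y\approx_\phi y'$, then $xy\approx_\phi x'y'$. We say that $\phi$, or
$M$, \emph{recognizes} $L$ if $L$ is a union of $\approx_\phi$-classes. For a variety
$\bfV$, the class $\bfV(A^\infty)$ consists of the languages recognized by members of
$\bfV$.

\medskip\noindent\textbf{Syntactic monoids.}
A \emph{context} $C$ is a word of one of the forms $x\Box y$, $x\Box yz^\omega$ or
$x(\Box y)^\omega$, where $x,y\in A^*$ and $z\in A^+$. We obtain $C[u]$ by filling
every hole $\Box$ with $u$. For $u,v\in A^+$ let $u\equiv_L v$ if
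$C[u]\in L\Leftrightarrow C[v]\in L$ for all contexts $C$. This is the intersection
of the usual syntactic congruence of $L\cap A^*$ with Arnold's congruence of
$L\cap A^\omega$. Let $\Synt(L)$ be $A^+/{\equiv_L}$ with a new identity adjoined.
We use the following standard theorem \cite{Arn85,PP04}: \emph{if $L$ is regular,
then $\Synt(L)$ is finite and the natural homomorphism $A^*\to\Synt(L)$
recognizes~$L$.}

\medskip\noindent\textbf{Local Rees products.}
These are needed only in Section~\ref{sec:rees}. Given monoids $N,R$ and a mapping
$\rho:N\to R$, the \emph{Rees extension} $\Rees(N,R,\rho)$ is the disjoint union of
the monoid $N$ and the set $N\times R\times N$, with the products
\[
m\,(p,x,q)\,m'=(mp,\,x,\,qm'),\qquad
(p,x,q)(p',y,q')=(p,\;x\rho(qp')y,\;q')
\]
for $m,m'\in N$. For a finite monoid $M$ and $c\in M$, the \emph{local divisor} $M_c$
is the set $cM\cap Mc$ with the product $xc\circ cy=xcy$ and the identity $c$. The
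homomorphism $x\mapsto cx$ maps the submonoid $\{x\mid cx\in Mc\}$ onto $M_c$, so
$M_c\preceq M$. If $c$ is not a unit, then $1\notin M_c$ and hence $|M_c|<|M|$. For
such $c$ and a proper submonoid $N$ of $M$, the \emph{local Rees product}
$\LocRees(N,M_c)$ is $\Rees(N,M_c,\rho)$ with $\rho(m)=cmc$. By $\LocRees(\bfH)$ we
mean the least variety which includes $\bfH$ and contains $\LocRees(N,M_c)$ whenever
it contains $N$ and $M_c$.

\subsection{The classes $\SD_G$ and $\SD_\bfH$}

A factorization of a word has a \emph{cut} at the end of each finite factor. A set
$K\sse A^+$ is a \emph{prefix code} if no word of $K$ is a proper prefix of another
one. Then every $w\in K^\infty$ has a unique factorization into words of $K$, and the
$K$-factorization of any prefix of $w$ in $K^*$ is an initial part of it. The code has
\emph{(synchronization) delay} $d$ if
\[
uvw\in K^*\ \text{ and }\ v\in K^d\quad\text{imply}\quad uv\in K^*
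\]
for all $u,v,w\in A^*$. It has \emph{bounded delay} if this holds for some $d$. For
example, $A$ has delay~$0$.

For a finite group $G$, let $\SD_G(A^\infty)$ be the least class with the following
properties.
\begin{itemize}
\item It contains $\emptyset$ and $\{a\}$ for $a\in A$.
\item With $L_1$ and $L_2$ it contains $L_1\cup L_2$ and $(L_1\cap A^*)L_2$.
\item Let $K$ be a prefix code of bounded delay and $\gamma:K^*\to G$ a homomorphism
such that all sets $K_g=K\cap\gamma^{-1}(g)$ are in the class. Then the class contains
the \emph{controlled star} $V=\gamma^{-1}(1)$ and its power $V^\omega$.
\end{itemize}
The choice $K=\emptyset$ gives the language $\{1\}$. All languages in the class are
regular, since $V$ arises from a regular language over the alphabet $G$ by the
substitution $g\mapsto K_g$. We let
$\SD_\bfH(A^\infty)=\bigcup_{G\in\bfH}\SD_G(A^\infty)$.

\begin{theorem}[Diekert and Walter \cite{DW16}]\label{thm:main}
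For every variety $\bfH$ of finite groups and every regular language
$L\sse A^\infty$, the following are equivalent.
\begin{enumerate}
\item $L\in\SD_\bfH(A^\infty)$.
\item $L\in\Hbar(A^\infty)$.
\item $L\in\LocRees(\bfH)(A^\infty)$.
\end{enumerate}
\end{theorem}

Propositions~\ref{prop:closure}, \ref{prop:converse} and~\ref{prop:rees} below give
$1\Rightarrow2$, $2\Rightarrow1$ and $2\Leftrightarrow3$, respectively.

\section{Closure properties of $\Hbar$}\label{sec:closure}

In this section we prove $1\Rightarrow 2$. In both lemmas, $L$ is a regular language,
$\mu:A^*\to\Synt(L)$ is the natural homomorphism, $H$ is a nontrivial subgroup of
$\Synt(L)$, and $\Hhat=\mu^{-1}(H)\sse A^+$. To prove $H\preceq N$, it suffices to find
a semigroup $P$, a surjective homomorphism $\theta:P\to H$ and a homomorphism
$\psi:P\to N$ such that $\psi(p)=\psi(p')$ implies $\theta(p)=\theta(p')$. For then $H$
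is an image of $\psi(P)$.

\begin{lemma}\label{lem:cuts}
Let $\psi:A^*\to N$ be a homomorphism to a finite monoid and let $k\ge0$. Suppose that
every word of $L$ has a factorization, possibly with infinitely many factors or with an
infinite last factor, such that
\begin{enumerate}
\item[(a)] replacing the factors by $\sim_\psi$-related words always gives a word of $L$;
\item[(b)] no occurrence of a word of $\Hhat$ has more than $k$ cuts in its interior.
\end{enumerate}
Then $H\preceq N$.
\end{lemma}

\begin{proof}
Let $h,h'\in\Hhat$ with $\psi(h)=\psi(h')$. We show $\mu(h)=\mu(h')$. Choose
$\bar h\in\Hhat$ such that $\mu(\bar h)$ is the inverse of $\mu(h)$ in $H$. If
$C[h]\in L$, then $C[h(\bar hh)^k]\in L$. Factorize this word as in the hypothesis. By
(b), in every hole one of the $k+1$ displayed copies of $h$ lies inside a single factor.
Replace that copy by $h'$. By (a), the resulting word is in $L$. Every hole now holds a
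word $(h\bar h)^ih'(\bar hh)^{k-i}$, whose $\mu$-value is $\mu(h')$. Since $\mu$
recognizes $L$, we get $C[h']\in L$. By symmetry, $h\equiv_Lh'$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $K$ be a prefix code of delay $d$, let $\gamma:K^*\to G$ be a homomorphism to a
finite group, and let $\psi:A^*\to N$ recognize all sets $K_g$. If $L=V$ or
$L=V^\omega$ for $V=\gamma^{-1}(1)$, then $H\preceq N$ or $H\preceq G$.
\end{lemma}

\begin{proof}
We use $K$-factorizations. The \emph{value} of a cut is the $\gamma$-value of the prefix
ending there. Thus $V^\omega$ is the set of words in $K^\omega$ with infinitely many cuts
of value~$1$.

If no word of $\Hhat$ has a factor in $K^d$, then Lemma~\ref{lem:cuts} applies with
$k=d$. Indeed, (a) holds because $\psi$ recognizes each $K_g$, and (b) holds because
$d+1$ consecutive cuts enclose a word of $K^d$.

Otherwise, let $w\in\Hhat$ have a factor in $K^d$. Passing to a power, we may assume that
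$\mu(w)$ is the identity of $H$. Write $w=us$ with $u\in A^*K^d$. Since $K$ has delay $d$,
\begin{equation}\label{eq:sync}
\text{in a word of $K^\infty$, every occurrence of $u$ ends at a cut}
\end{equation}
(or at the very beginning, if $u$ is empty). The set $P=s\Hhat u$ is a semigroup, because
$(shu)(sh'u)=s(hwh')u$. The same identity shows that $\theta(shu)=\mu(h)$ defines a
homomorphism from $P$ onto $H$. Note that $\theta(p)=\mu(ups)$ for $p\in P$.

We have $P\sse K^*$. To see this, note that two distinct elements of $H$ are separated by
a context, so $C[h_0]\in L$ for some $C$ and some $h_0\in\Hhat$. Given $h\in\Hhat$, there
is $h_1\in\Hhat$ with $whwh_1\equiv_Lh_0$. Hence $whw=u(shu)s$ occurs in a word of $L$,
and $shu\in K^*$ by \eqref{eq:sync}.

It remains to show that $\gamma(p)=\gamma(p')$ implies $\theta(p)=\theta(p')$ for
$p,p'\in P$. Let $C[ups]\in L$ and $\ell=|G|\cdot|H|$. Then $C[up^{\ell+1}s]\in L$. By
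\eqref{eq:sync}, every displayed copy of $p$ is a product of consecutive $K$-factors of
this word. In every hole, replace the last copy by $p'$. The word stays in $K^\infty$,
and all cuts outside the interiors of the replaced copies keep their values. Moreover,
$\gamma(p^\ell)=1$, so a cut inside a replaced copy had the same value as the
corresponding cut inside the first copy in that hole, and the latter cut is still there.
Hence membership in $V$ and in $V^\omega$ is preserved, and $C[up^\ell p's]\in L$. As
$\theta(p^\ell p')=\theta(p')$, this gives $C[up's]\in L$. By symmetry,
$\theta(p)=\theta(p')$. Thus $H\preceq G$.
\end{proof}

\begin{proposition}\label{prop:closure}
If $G\in\bfH$, then $\SD_G(A^\infty)\sse\Hbar(A^\infty)$.
\end{proposition}

\begin{proof}
We use induction on expressions. The aperiodic monoid $\{1,a,0\}$ with $a^2=0$ recognizes
$\emptyset$ and $\{a\}$. Now let $L$ arise by one operation from languages in
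$\Hbar(A^\infty)$. Taking a direct product, we find one homomorphism $\psi:A^*\to N$ with
$N\in\Hbar$ which recognizes all operands. If $L$ is their union, then $\psi$ recognizes
$L$. If $L=(L_1\cap A^*)L_2$, we apply Lemma~\ref{lem:cuts} with $k=1$ to the
factorizations $xy$ with $x\in L_1\cap A^*$ and $y\in L_2$. If $L$ is $V$ or $V^\omega$,
we apply Lemma~\ref{lem:star}. In these cases every subgroup of $\Synt(L)$ divides $N$ or
$G$, and so $\Synt(L)\in\Hbar$.
\end{proof}

\section{The inclusion $\Hbar(A^\infty)\sse\SD_\bfH(A^\infty)$}\label{sec:converse}

In this section we prove $2\Rightarrow1$. Fix a homomorphism $\phi:A^*\to M$ with
$M\in\Hbar$, and let $n=|M|$. Let $G\in\bfH$ be the direct product of the groups dividing
$M$, one from each isomorphism class.

Call $X\sse A^\infty$ \emph{resolved} if it is a finite union of languages from
$\SD_G(A^\infty)$, its \emph{pieces}, each of which lies in a single
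$\approx_\phi$-class. The sets $A$ and $\{1\}$ are resolved. Finite unions of resolved
sets are resolved, and so is $XY$ if $X\sse A^*$ and $Y$ are resolved. If $X$ is resolved
and $\phi$ recognizes $L$, then $X\cap L$ is a union of pieces of $X$. Hence it is
resolved and, in particular, belongs to $\SD_G(A^\infty)$. This applies to $L=A^*$ and to
$L=\phi^{-1}(T)$ for $T\sse M$. Our task is therefore to show that $A^\infty$ is resolved.

We begin with the partition of $M$ which drives the construction.

\begin{lemma}\label{lem:blocks}
There is a partition of $M$ into nonempty blocks $T_1,\dots,T_r$ such that
\begin{enumerate}
\item[(a)] $T_iT_j\sse T_{i+1}\cup\dots\cup T_r$ whenever $i<j$;
\item[(b)] for every block $T$ there is a set $Q\sse M$ with $T^n\sse Q$ and $Qt=Q$ for
all $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the principal left ideals of $M$ by decreasing size, breaking ties arbitrarily. For
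each ideal $I$ in turn, output first the block $\{t\mid Mt=I=It\}$, if it is nonempty,
and then every other $t$ with $Mt=I$ as a singleton block.

(a) Let $s\in T_i$ and $t\in T_j$. It suffices to show that $Mst$ is listed after $Ms$.
If $Ms\ne Mt$, then $Mt$ is listed after $Ms$, and $Mst\sse Mt$. If $Ms=Mt=I$, then $t$
is not in the first block output for $I$, and so $Mst=It\subsetneq I$.

(b) For a block of the first kind take $Q=I$. For a singleton $\{t\}$ take $Q=Mt^n$; the
chain $M\supseteq Mt\supseteq Mt^2\supseteq\cdots$ is constant from $Mt^n$ on.
\end{proof}

The next lemma is the elimination step.

\begin{lemma}\label{lem:lazard}
Let $K$ be a prefix code of delay $d$, let $B\sse K$, and let $J=B^*(K\sm B)$. Then $B$
and $J$ are prefix codes of delay $d$ and $d+1$, respectively, and
\[
K^*=J^*B^*,\qquad K^\omega=J^\omega\cup J^*B^\omega.
\]
\end{lemma}

\begin{proof}
For the two identities, cut a word after each $K$-factor which is not in $B$. A word of
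$J$ ends with its first $K$-factor outside $B$, so $J$ is a prefix code. If $uvw\in B^*$
and $v\in B^d$, then $uv\in K^*$. The $K$-factors of $uv$ are among those of $uvw$, so
$uv\in B^*$. Finally, let $uvw\in J^*$ and $v\in J^{d+1}$. Write $v=v'c$ with
$v'\in K^*K^d$ and $c\in K\sm B$. Then $uv'\in K^*$, and hence
$uv\in K^*(K\sm B)\sse J^*$.
\end{proof}

A code whose values lie in one block needs just one controlled star.

\begin{lemma}\label{lem:oneblock}
Let $B$ be a resolved prefix code of bounded delay such that $\phi(B)$ is contained in a
block $T$. Then $B^*$ and $B^\omega$ are resolved.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:blocks}(b). The elements of $T$ permute $Q$ by right
multiplication. The permutation group $\Gamma$ they generate is an image of a submonoid
of $M$, so we may regard it as a subgroup of $G$. Let $\gamma:B^*\to\Gamma$ send $w$ to
the permutation induced by $\phi(w)$, and let $V=\gamma^{-1}(1)$. Each set
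$B\cap\gamma^{-1}(g)$ has the form $B\cap\phi^{-1}(T')$ with $T'\sse T$, so it lies in
$\SD_G(A^\infty)$. Hence $V,V^\omega\in\SD_G(A^\infty)$. Put $W=B^nB^*$. Since
$\phi(W)\sse Q$,
\begin{equation}\label{eq:fix}
\phi(xv)=\phi(x)\qquad\text{for all $x\in W$ and $v\in V$.}
\end{equation}

\emph{Finite words.} We have
\begin{equation}\label{eq:loops}
B^*=\bigcup_{k<|\Gamma|}V(BV)^k.
\end{equation}
Indeed, write a word of $B^*$ as $v_0b_1v_1\cdots b_kv_k$ with $v_i\in V$, $b_i\in B$ and
$k$ minimal. If two prefixes $v_0b_1\cdots b_iv_i$ and $v_0b_1\cdots b_jv_j$ with $i<j$
had the same $\gamma$-value, then $v_ib_{i+1}\cdots b_jv_j$ would lie in $V$, against
minimality. So $k<|\Gamma|$.

If $X\sse W$ is resolved, then so is $XB\sse W$, and by \eqref{eq:fix} so is $XV\sse W$.
Starting from $X=B^n$, we see that each set $B^nV(BV)^k$ is resolved. By
\eqref{eq:loops}, $W$ is resolved, and so is $B^*=W\cup\bigcup_{j<n}B^j$.

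\emph{Infinite words.} In a word of $B^\omega$, infinitely many prefixes from $W$ have the
same $\gamma$-value. Therefore $B^\omega=WV^\omega$. It remains to check that $YV^\omega$
lies in one $\approx_\phi$-class for every piece $Y$ of $W$. Consider $xv_1v_2\cdots$ and
$x'v_1'v_2'\cdots$ with $x,x'\in Y$ and nonempty $v_i,v_i'\in V$. Grouping $n$ factors at
a time, we may assume $v_i,v_i'\in V\cap W$. Then \eqref{eq:fix} gives
\begin{align*}
x\,v_1\,v_2\cdots\ &\sim_\phi\ (x'v_1')(v_1v_2')(v_2v_3')\cdots\\
&=\ x'(v_1'v_1)(v_2'v_2)\cdots\ \sim_\phi\ x'\,v_1'\,v_2'\cdots.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:converse}
The set $A^\infty$ is resolved. Hence every language recognized by $\phi$ belongs to
$\SD_G(A^\infty)$.
\end{proposition}

\begin{proof}
Let $K_0=A$, and for $i=1,\dots,r$ let
\[
B_i=K_{i-1}\cap\phi^{-1}(T_i),\qquad K_i=B_i^*\,(K_{i-1}\sm B_i).
\]
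We claim that $K_i$ is a resolved prefix code of delay $i$ with
$\phi(K_i)\sse T_{i+1}\cup\dots\cup T_r$. This is clear for $i=0$. Assume it for $i-1$.
Then $B_i$ and $K_{i-1}\sm B_i$ are resolved. By Lemma~\ref{lem:lazard}, $B_i$ and $K_i$
are prefix codes of delay $i-1$ and $i$. By Lemma~\ref{lem:oneblock}, $B_i^*$ and
$B_i^\omega$ are resolved, and so $K_i$ is resolved. The set $T_{i+1}\cup\dots\cup T_r$
contains $\phi(K_{i-1}\sm B_i)$, and by Lemma~\ref{lem:blocks}(a) it is closed under left
multiplication by $T_i$. Hence it contains $\phi(K_i)$, and the claim follows.

In particular, $K_r=\emptyset$. The identities of Lemma~\ref{lem:lazard} now give
\begin{equation}\label{eq:factorization}
A^*=B_r^*\cdots B_1^*,\qquad
A^\omega=\bigcup_{i=1}^rB_r^*\cdots B_{i+1}^*\,B_i^\omega.
\end{equation}
All factors on the right are resolved.
\end{proof}

\begin{example}
Let $A=\{a,b\}$ and let $M=\{1,a,b,ab,ba,0\}$ be the syntactic monoid of $(ab)^*$ in the
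usual sense, so $aba=a$, $bab=b$ and $a^2=b^2=0$. Its principal left ideals are $M$,
$\{a,ba,0\}$, $\{b,ab,0\}$ and $\{0\}$. The blocks are $\{1\}$, $\{ba\}$, $\{a\}$,
$\{ab\}$, $\{b\}$, $\{0\}$, in this order. The first two rounds remove nothing. The next
three give
\begin{align*}
B_3&=\{a\}, & K_3&=a^*b,\\
B_4&=\{ab\}, & K_4&=(ab)^*(b\cup aa^+b),\\
B_5&=\{b\}, & K_5&=b^*(K_4\sm\{b\}).
\end{align*}
All words of $K_5$ have value $0$. Thus $B_6=K_5$ and $A^*=K_5^*\,b^*\,(ab)^*\,a^*$.
\end{example}

\begin{remark}
As in \cite{DW16}, one may take for $G$ any finite group which is divided by all subgroups
of $M$. In Lemma~\ref{lem:oneblock}, $\Gamma$ is then a quotient of a subgroup $G'$ of
$G$. Choose for each $t\in T$ a preimage in $G'$ of the permutation induced by $t$, and use
these preimages to define $\gamma:B^*\to G'$. Equation~\eqref{eq:fix} still holds, and the
rest of the proof applies with $G'$ in place of $\Gamma$.
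\end{remark}

\section{Local Rees products}\label{sec:rees}

In this section we prove $2\Leftrightarrow3$. The first half of the argument is a lemma of
Almeida and Kl\'ima \cite{AK16}, and the second half is from \cite{DW16}.

\begin{proposition}\label{prop:rees}
$\LocRees(\bfH)=\Hbar$.
\end{proposition}

\begin{proof}
Let $H$ be a subgroup of $\Rees(N,R,\rho)$. Since $N\times R\times N$ is an ideal, $H$
lies either in $N$ or in this ideal. In the second case let $(p,e,q)$ be the identity of
$H$. Every element of $H$ then has the form $(p,x,q)$ with $x=x\rho(qp)e$. Hence
$(p,x,q)\mapsto x\rho(qp)$ is an injective semigroup homomorphism from $H$ to $R$. So
$\Hbar$ is closed under Rees extensions, and $\LocRees(\bfH)\sse\Hbar$.

Conversely, let $M\in\Hbar$. We use induction on $|M|$. If $M$ is a group, then
$M\in\bfH$. Otherwise, a minimal generating set of $M$ contains a nonunit $c$, and the
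other generators generate a proper submonoid $N$. By induction, $N$ and $M_c$ belong to
$\LocRees(\bfH)$. Map $\LocRees(N,M_c)$ to $M$ by $m\mapsto m$ on $N$ and by
$(p,x,q)\mapsto pxq$. This is a homomorphism, because $x\circ cmc\circ y=xmy$ for
$x,y\in M_c$ and $m\in N$. Its image contains $N$ and $c$, so it is onto. Thus
$M\in\LocRees(\bfH)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:appl}

Since the construction in Section~\ref{sec:converse} does not branch, it gives small
expressions. We treat $\{1\}$ as a constant, count a controlled star or its $\omega$-power
as one operation, and count a repeated subexpression only once.

\begin{corollary}
Let $L\sse A^\infty$ be recognized by a monoid $M\in\Hbar$ with $n$ elements. Then $L$ has
an $\SD_\bfH$-expression
\[
L=L_0\cup L_1V_1^\omega\cup\dots\cup L_rV_r^\omega\qquad(r\le n,\ L_i\sse A^*)
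\]
with $O(|A|+n^4)$ operations, in which $V_1,\dots,V_r$ are the only controlled stars. The
code under $V_i$ has delay $i-1$, and its expression involves no $V_j$ with $j\ge i$. In
particular, the star height is at most $n$.
\end{corollary}

\begin{proof}
Let $V_i$ and $W_i$ be the sets $V$ and $W$ of Lemma~\ref{lem:oneblock} for $B=B_i$.
Represent a resolved set $X\sse A^*$ by the $n$ languages $X\cap\phi^{-1}(m)$, $m\in M$.
The set $A$ costs $O(|A|)$ operations. A union or product of two represented sets costs
$O(n^2)$ operations, and so does the step from $X\sse W_i$ to $XV_i$. Intersections with
sets $\phi^{-1}(T)$ are free. Since $|\Gamma|\le n$, round $i$ takes $O(n)$ such steps and
one controlled star. So all rounds together cost $O(n^4)$ operations. Finally, substitute
$B_i^\omega=W_iV_i^\omega$ in \eqref{eq:factorization} and select the pieces contained in
$L$. This costs $O(n^3)$ further operations.
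\end{proof}

\section{Summary}

We have reproved $\SD_\bfH(A^\infty)=\Hbar(A^\infty)=\LocRees(\bfH)(A^\infty)$ for every
variety $\bfH$ of finite groups. The only results used without proof are the closure of
regular languages under the rational operations, the theorem on syntactic monoids, and the
basic facts on division stated in Section~\ref{sec:prelim}. Table~\ref{tab:compare} shows
what has changed.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{5.6cm}|p{4.6cm}|}
\hline
 & proof in \cite{DW16} & present proof\\ \hline
$\Hbar\sse\SD_\bfH$ & induction on $(|M|,|A|)$, local divisors, new alphabets, induction on
expressions & at most $|M|$ eliminations in a fixed order\\ \hline
concatenation & Sch\"utzenberger product & Lemma~\ref{lem:cuts}\\ \hline
controlled star & groups in the transition monoid of a product automaton &
Lemma~\ref{lem:star}\\ \hline
$\omega$-power & arrow languages, Birget--Rhodes expansion & Lemma~\ref{lem:star}\\ \hline
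$\Hbar=\LocRees(\bfH)$ & submonoid and local divisor & unchanged\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\end{document}
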